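\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Mres}{Main Result}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\kr}{kr}

\title[Local statistics of the Aztec diamond]{Local statistics of the Aztec diamond:\\
a short proof of Helfgott's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Choose one of the domino tilings of a board, all of them being equally likely.
A \emph{pattern} is a set of non-overlapping dominoes in prescribed positions.
How likely is the chosen tiling to contain it?

Our board is the \emph{Aztec diamond} of order $n$ \cite{EKLP}. We draw it so
that its squares have horizontal and vertical diagonals of length $2$. It
consists of
\begin{itemize}
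\item white squares $(x,y)$, $1\le x\le n$, $1\le y\le n+1$, with centers at
$(2x-1,2y-2)$;
\item black squares $(x',y')$, $1\le x'\le n+1$, $1\le y'\le n$, with centers
at $(2x'-2,2y'-1)$.
\end{itemize}
The first label of a square is its \emph{column} and the second is its
\emph{row}. The white square $(x,y)$ and the black square $(x',y')$ form a
domino exactly when
\[
x'\in\{x,x+1\}\qquad\text{and}\qquad y'\in\{y-1,y\}.
\]

Cohn, Elkies and Propp \cite{CEP} studied the probability of a single domino on
this board. Helfgott \cite{Hel} answered the question for every pattern, and
the purpose of this paper is to give a short proof of his theorem. Write
$[t^a]P$ for the coefficient of $t^a$ in $P$, and define the \emph{Krawtchouk
polynomials} by
\[
\kr(a,b,c)=[t^a]\,(1-t)^c(1+t)^{b-c}.
\]

\begin{Mres}[Helfgott]
For a white square $v=(x,y)$ and a black square $w=(x',y')$, put
\begin{equation}\label{eq:c}
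c(v,w)=
\begin{cases}
\displaystyle\phantom{-}2^{-n}\sum_{j=0}^{x-1}
 \kr(j,n,y-1)\kr\bigl(y'-1,n-1,n-(j+x'-x)\bigr), & x'>x,\\[3ex]
\displaystyle-2^{-n}\sum_{j=x}^{n}
 \kr(j,n,y-1)\kr\bigl(y'-1,n-1,n-(j+x'-x)\bigr), & x'\le x.
\end{cases}
\end{equation}
A pattern whose white squares are $v_1,\dots,v_k$ and whose black squares are
$w_1,\dots,w_k$ occurs in a random tiling of the Aztec diamond of order $n$
with probability
\[
\bigl|\det\bigl(c(v_i,w_j)\bigr)_{i,j=1}^k\bigr|.
\]
\end{Mres}

By the work of Kasteleyn \cite{Kast} and Kenyon \cite{Ken}, the theorem comes
down to inverting a signed adjacency matrix $K$. Helfgott did so through a
signed count of the tilings of a diamond with two holes. Several other routes
have been found since, all of which allow more general weights. Chhita and
Young \cite{CY} obtain the boundary entries of $K^{-1}$ by domino shuffling and
propagate them inwards with generating functions. Boutillier, Bouttier, Chapuy,
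Corteel and Ramassamy \cite{RYG} use Schur processes and free fermions. A recent
preprint \cite{Tau} realizes $K$ as a map between cohomology groups of vector
bundles and inverts it by contour integration. The most direct earlier proofs
that we know write down a double contour integral and check that
$KK^{-1}=I$. This was done by Chhita, Johansson and Young \cite{CJY}, and in much
greater generality by Boutillier and de Tili\`ere \cite{BdT}; see also
\cite{BBG}. To reach the Main Result in that way, one checks the identity in the
interior and on the boundary, expands the integrals into the sums \eqref{eq:c},
and quotes the theorems of Kasteleyn and Kenyon.

We too shall multiply $K$ by its proposed inverse, but we work with
\eqref{eq:c} as it stands. Once each column of the board is recorded as a
polynomial, the sums cancel term by term in all columns but one. In that
column the two sums in \eqref{eq:c} join up to give the definition of $\kr$.
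There are no integrals and no boundary cases, and we do not need to know the
number of tilings. We also replace the usual topological proof of Kasteleyn's
theorem by a count of inversions, so that nothing is assumed beyond the basic
properties of determinants. The proof has three steps:
\begin{enumerate}
\item show that all tilings contribute the same sign to $\det K$;
\item deduce that any matrix which inverts $K$ up to signs gives the
probabilities of patterns;
\item check that \eqref{eq:c} is such a matrix.
\end{enumerate}
The second step is Kenyon's argument, included for completeness. The
simplifications are in the first and the third.

\section{The Kasteleyn Matrix}

\subsection{A choice of signs}

Call the domino made of the white square $v=(x,y)$ and the black square
$w=(x',y')$ \emph{rising} if $y'=y$ and \emph{falling} if $y'=y-1$. Define
\[
K(v,w)=
\begin{cases}
(-1)^{x'-x} & \text{if $v,w$ form a rising domino,}\\
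1 & \text{if $v,w$ form a falling domino,}\\
0 & \text{otherwise.}
\end{cases}
\]
We number the squares of each color row by row: the white square $(x,y)$ gets
the number $x+n(y-1)$, and the black square $(x',y')$ gets the number
$x'+(n+1)(y'-1)$. Then $K$ is a square matrix of size $n(n+1)$. The non-zero
terms of
\begin{equation}\label{eq:det}
\det K=\sum_\pi \sgn(\pi)\prod_i K(i,\pi(i))
\end{equation}
correspond one-to-one to tilings, $\pi(i)$ being the black square that shares a
domino with the white square $i$.

\subsection{Why is there no cancellation in $\det K$?}

\begin{Lem}\label{lem:sign}
All non-zero terms in \eqref{eq:det} are equal.
\end{Lem}

\begin{proof}
Fix a tiling and its permutation $\pi$. Two dominoes of the same kind, both
rising or both falling, never form an inversion of $\pi$. Indeed, if their
white squares lie in different rows, then so do their black squares, in the
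same order. If their white squares lie in one row, in columns $x_1<x_2$, then
their black squares also lie in one row, in columns
$x_1'\le x_1+1\le x_2\le x_2'$. Hence every inversion involves exactly one
rising domino.

In any permutation, the number of inversions involving $i$ has the parity of
\[
\#\{j>i:\pi(j)<\pi(i)\}-\#\{j<i:\pi(j)>\pi(i)\}=\pi(i)-i.
\]
For a rising domino, $\pi(i)-i=(x'-x)+(y-1)$. Therefore
\[
\sgn(\pi)\prod_i K(i,\pi(i))
=\prod_{\text{rising}}(-1)^{(x'-x)+(y-1)}\,(-1)^{x'-x}
=\prod_{y}(-1)^{(y-1)m_y},
\]
where $m_y$ is the number of rising dominoes with white square in row $y$.

It remains to see that $m_y$ does not depend on the tiling. We have $m_1=n$,
since there is no black row $0$. For $1\le y\le n$, the $n+1$ black squares of
row $y$ are covered by $m_y$ rising and $n-m_{y+1}$ falling dominoes, so
$m_{y+1}=m_y-1$.
\end{proof}

\subsection{How does a pattern lead to a small determinant?}

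\begin{Lem}\label{lem:prob}
Let $C=(C(v,w))$ be a matrix, indexed like $K$, such that $KC^T$ is diagonal
with diagonal entries $\pm1$. Then a pattern with white squares $v_1,\dots,v_k$
and black squares $w_1,\dots,w_k$ has probability
$\bigl|\det(C(v_i,w_j))_{i,j=1}^k\bigr|$.
\end{Lem}

\begin{proof}
Reordering the $w_j$ affects only the sign of the determinant, so we may assume
that the dominoes of the pattern are $\{v_i,w_i\}$. For each $i$, replace all
entries in row $v_i$ of $K$ by zero, except for $K(v_i,w_i)$, and call the
resulting matrix $K'$. The terms of \eqref{eq:det} that survive are those of the
tilings which contain the pattern. The hypothesis makes $K$ and $C$ invertible,
and so, by Lemma \ref{lem:sign}, the probability is
\[
\frac{\det K'}{\det K}=\frac{\det(K'C^T)}{\det(KC^T)}=\pm\det(K'C^T).
\]
Outside the rows $v_1,\dots,v_k$, the matrix $K'C^T$ agrees with the diagonal
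matrix $KC^T$. Expanding along those other rows leaves, up to sign, the
determinant of the $k\times k$ matrix with entries
\[
(K'C^T)(v_i,v_j)=K(v_i,w_i)\,C(v_j,w_i).
\]
Since $K(v_i,w_i)=\pm1$, the lemma follows.
\end{proof}

\section{A polynomial identity}\label{sec:poly}

We now show that $c$ satisfies the hypothesis of Lemma \ref{lem:prob}.

\begin{Prop}\label{prop:inv}
For any white squares $u$ and $v=(x,y)$,
\[
\sum_{w}K(u,w)\,c(v,w)=
\begin{cases}(-1)^y & \text{if } u=v,\\ 0 & \text{if } u\ne v.\end{cases}
\]
\end{Prop}

\begin{proof}
Fix $v$, and put
\[
p=1+t,\qquad q=1-t,\qquad a_j=2^{-n}\kr(j,n,y-1).
\]
The definition of $\kr$, written homogeneously, says that
\begin{equation}\label{eq:kr}
\sum_{j=0}^n a_j\,p^jq^{n-j}=2^{-n}(q-p)^{y-1}(q+p)^{n-y+1}=(-t)^{y-1}.
\end{equation}

For a black square $w=(r,s)$ write $f(r,s)=c(v,w)$, and set
$f(r,0)=f(r,n+1)=0$. Record the $r$th black column as the polynomial
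$F_r=\sum_{s=1}^n f(r,s)\,t^{s-1}$. For every white square $u=(r,s)$,
\begin{equation}\label{eq:K}
\begin{aligned}
\sum_w K(u,w)\,c(v,w)&=f(r,s)+f(r,s-1)-f(r+1,s)+f(r+1,s-1)\\
&=[t^{s-1}]\,(pF_r-qF_{r+1}).
\end{aligned}
\end{equation}

The number $m=j+x'-x$ runs from $x'-x$ to $x'-1$ in the first sum of
\eqref{eq:c}, and from $x'$ to $n+x'-x$ in the second. In both cases
$1\le m\le n$. Thus $p^{m-1}q^{n-m}$ is a polynomial of degree $n-1$, and its
coefficients are the numbers $\kr(s-1,n-1,n-m)$, $1\le s\le n$. So \eqref{eq:c}
reads
\begin{equation}\label{eq:F}
F_r=
\begin{cases}
\displaystyle\phantom{-}\sum_{j=0}^{x-1}a_j\,p^{\,j+r-x-1}q^{\,n-(j+r-x)}, & r>x,\\[3ex]
\displaystyle-\sum_{j=x}^{n}a_j\,p^{\,j+r-x-1}q^{\,n-(j+r-x)}, & r\le x.
\end{cases}
\end{equation}

Increasing $r$ by one multiplies each summand by $p/q$. If $r\ne x$, then $F_r$
and $F_{r+1}$ are given by the same line of \eqref{eq:F}, and so
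$pF_r-qF_{r+1}=0$. If $r=x$, they are given by different lines, and
\eqref{eq:kr} yields
\[
pF_x-qF_{x+1}=-\sum_{j=x}^{n}a_j\,p^jq^{n-j}-\sum_{j=0}^{x-1}a_j\,p^jq^{n-j}
=(-1)^y\,t^{y-1}.
\]
By \eqref{eq:K}, this is the proposition.
\end{proof}

Applying Lemma \ref{lem:prob} to $C=(c(v,w))$, we obtain the Main Result.

\begin{Thm}
With $c$ as in \eqref{eq:c}, every pattern in the Aztec diamond of order $n$,
with white squares $v_1,\dots,v_k$ and black squares $w_1,\dots,w_k$, has
probability $\bigl|\det(c(v_i,w_j))_{i,j=1}^k\bigr|$. \qed
\end{Thm}

\section{In retrospect}

Could we have found \eqref{eq:c} without knowing it? By \eqref{eq:K}, we must
look for polynomials $F_1,\dots,F_{n+1}$ of degree less than $n$ with
$pF_r=qF_{r+1}$ for $r\ne x$ and $qF_{x+1}-pF_x=(-t)^{y-1}$. The equations with
$r<x$ force $p^{x-1}$ to divide $F_x$, and those with $r>x$ force $q^{n-x}$ to
divide $F_{x+1}$. We must therefore split $(-t)^{y-1}$ into a multiple of $p^x$
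and a multiple of $q^{n-x+1}$, each of degree at most $n$. The only way to do so
is to expand it in the basis $p^jq^{n-j}$ and cut the sum just before $j=x$.
This accounts for every part of the formula. The first Krawtchouk factor comes
from passing to this basis, the two ranges of summation come from the cut, and
the second factor comes from returning to powers of $t$.

The same proof handles biased tilings, which were treated in \cite{CJY}. Give
positive weights $\alpha,\beta,\gamma,\delta$ to the dominoes joining a white
square $(x,y)$ to the black squares $(x,y)$, $(x,y-1)$, $(x+1,y)$, $(x+1,y-1)$,
respectively, and choose a tiling with probability proportional to the product
of its weights. Multiply the entries of $K$ by these weights, and take
\[
p=\alpha+\beta t,\qquad q=\gamma-\delta t,\qquad
a_j=\frac{[z^j]\,(\alpha-\gamma z)^{y-1}(\beta+\delta z)^{n-y+1}}
{(\alpha\delta+\beta\gamma)^n}.
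\]
Then $K$ still acts by $pF_r-qF_{r+1}$, and we still have
$\sum_j a_jp^jq^{n-j}=(-t)^{y-1}$. Hence Proposition \ref{prop:inv} holds for
the function $c$ defined by \eqref{eq:F}. Keeping the factors $K(v_i,w_i)$ in
the proof of Lemma \ref{lem:prob}, we find that the probability of a pattern is
the product of its weights times $|\det(c(v_i,w_j))|$.

\section{Acknowledgements}

The theorem and the coordinates are Helfgott's \cite{Hel}. The statement of
Lemma \ref{lem:sign} is a case of the theorem of Kasteleyn \cite{Kast}, in the
bipartite form due to Percus \cite{Per}. The parity computed in its proof is the
familiar sign in Laplace's expansion, and the row count $m_y$ is standard
(compare \cite{EKLP}). Lemma \ref{lem:prob} is due to Kenyon \cite{Ken}. The plan
of verifying a proposed inverse is that of \cite{CJY}, and the equation
$KK^{-1}=I$ is treated as a recurrence, with generating functions, in \cite{CY}.

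The closest precedent that we know for the change of basis in Section
\ref{sec:poly} is due to Kuperberg \cite[\S5.3]{Kup}, who simplified a Kasteleyn
matrix of the Aztec diamond with matrices of binomial coefficients in order to
find its cokernel. Krawtchouk polynomials also govern the particle process of
Johansson \cite{Joh} and the transfer matrix of Li \cite{Li}. The cohomological
method of \cite{Tau}, which we have seen only in part, appears to be a geometric
relative of the splitting described in the previous section.

\end{document}
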